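# A short proof that the finite special unitary groups are (2,3)-generated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pellegrini and Tamburini Bellani completed the proof that $\mathrm{SU}_n(q)$, $n\ge 3$, is generated by an involution and an element of order 3, with six exceptions. We give a short proof that needs no computer calculation. We first choose an element $z$ lying in very few maximal subgroups. We then write $z=xy$ with $x^2=y^3=1$ by a closed formula, valid in every characteristic.

## 1. Introduction

A group is *(2,3)-generated* if it is generated by an element of order 2 and an element of order 3. Throughout, $q$ is a power of a prime $p$, $K=\mathbb F_{q^2}$, and $\mathrm{SU}_n(q)\le \mathrm{SL}_n(K)$ is the special unitary group, written $\mathrm{SU}_n(q^2)$ in [PT2]. Put
$$\mathcal E=\{(3,2),(3,3),(3,5),(4,2),(4,3),(5,2)\}.$$

**Theorem 1** ([PT2]). *Let $n\ge3$. Then $\mathrm{SU}_n(q)$ is (2,3)-generated if and only if $(n,q)\notin\mathcal E$.*

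### Previous work

Tamburini, Wilson and Gavioli [TWG, TW] treated large $n$ when $n$ is even or $q$ is odd. Liebeck and Shalev [LS] showed that all but finitely many simple unitary groups are (2,3)-generated. The dimensions $n\le 7$ were settled in [V, PTV, PT1, PPT, P].

The only proof for all $n\ge8$ that I know of is the 27-page paper [PT2]. It starts from explicit matrices and finds a bireflection in the group they generate. It then proves irreducibility, primitivity and tensor-indecomposability, excludes subfield subgroups, and applies a theorem of Guralnick and Saxl. The values $q=2,3,5,7,8,11$ need tables of computed elements and a theorem of Liebeck, Praeger and Saxl. The dimensions 8 and 11 each need a separate analysis of maximal subgroups.

### What is new

We prove the following, using no result of [PT2].

**Theorem 2.** *Suppose that $n\ge3$ is odd and $(n,q)\notin\mathcal E$, or that $n\ge8$ is even. Then $\mathrm{SU}_n(q)=\langle x,y\rangle$ with $x^2=y^3=1$, where $xy$ has order*

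- *$(q^n+1)/(q+1)$ if $n$ is odd;*
- *$q^{n-1}+1$ if $n$ is even (half of this if $q=3$).*

Since the group is not cyclic, $x$ and $y$ have orders exactly 2 and 3. Theorem 1 follows from Theorem 2, the known cases $n=4$ [PTV] and $n=6$ [PPT], and the known failure for the six pairs in $\mathcal E$ [PT1, PTV, V]. The proof in [PT2] quotes these same results. It also quotes the positive results for $n=3,5,7$, which are reproved here.

The method is as follows. Let $z$ be unitary, let $x$ be a unitary involution, and put $y=xz$ and $N=1+y+y^{-1}$. Then
$$xz+z^{-1}x=N-1,$$
which is a *linear* equation for $x$. Section 2 solves it for $N$ of rank at most 2, and reduces the relations $x^2=y^3=1$ to conditions on a rational function of size $1\times1$ or $2\times2$. Sections 3 and 4 write down such functions. Generation then takes one paragraph for each parity of $n$.

Several ingredients have precedents. Prescribing the characteristic polynomial of $xy$ was used for $\mathrm{SL}_n(q)$ in small dimensions, for example in [GGT]. Elements $y$ with $1+y+y^2$ of rank one occur in dimensions 5, 7 and 11 in [PT1, P, PT2], and correspond to Simpson's "odd family" of rigid triples [S]. Encoding operators by a small rational matrix function is the realization idea of systems theory [BGK]. We need no theorem from these sources for the construction.

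### Quoted tools

Let $(n,q)$ be as in Theorem 2, and let $\nu$ be the largest odd integer with $\nu\le n$. Let $\Phi$ be the largest divisor of $q^{2\nu}-1$ that is coprime to $q^i-1$ for all $1\le i<2\nu$. Then $\Phi$ divides $(q^\nu+1)/(q+1)$.

By Zsigmondy's theorem [Z], there is a prime $r$ modulo which $p$ has order $2\nu\log_p q$. Fix such an $r$. Then $q$ has order $2\nu$ modulo $r$, so $r\mid\Phi$ and $r>2\nu$.

**Theorem A** (Guralnick–Malle [GM, Lemmas 2.5 and 2.6]). *Let $(n,q)$ be as in Theorem 2, and let $M$ be a maximal subgroup of $\mathrm{SU}_n(q)$ containing an element of order $\Phi$.*

1. *If $n$ is even, then $M$ is the stabilizer of a nondegenerate 1-space.*
2. *If $n$ is odd, then either $M$ is of extension field type $\mathrm{GU}_{n/k}(q^k)$ for an odd prime $k\mid n$, or $(n,q)=(9,2)$ and $M$ is the normalizer of $3.J_3$.*

In the extension field case, $M$ normalizes a field $L\subset\mathrm{Mat}_n(K)$ of degree $k$ over $K$. We also use that $\mathrm{Aut}(J_3)$ has no element of order 57 [At]. Like the subgroup results used in [PT2], Theorem A depends on the classification of finite simple groups.

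## 2. From a rational function to a (2,3)-pair

Write $\bar c=c^q$ for $c\in K$. The field $K(t)$ has two commuting involutions
$$\tilde\varphi(t)=\varphi(-1/t),\qquad \varphi^\dagger(t)=\bar\varphi(1/t),$$
where the bar acts on coefficients. Put
$$s=t+t^{-1},\qquad \rho=1+\frac1{1+t^2},$$
and note that $\rho+\rho^\dagger=3$.

Congruences modulo $s$ or $s^2$ are taken in $K[t,t^{-1}]$. Modulo $s$ this ring has $K$-basis $1,t$, and $t\equiv -1/t$. Hence $\tilde h\equiv h \pmod s$ for every Laurent polynomial $h$.

Call a polynomial $f=\prod_{j=1}^n(t-\lambda_j)\in K[t]$ of degree $n\ge3$ **good** if

- its roots are distinct, have product 1, and are permuted by $\lambda\mapsto\lambda^{-q}$;
- $\lambda_i\lambda_j\ne-1$ for all $i,j$, including $i=j$.

For good $f$, put $g=\prod_j(1+\lambda_jt)\in K[t]$. Then $g$ is monic, the polynomials $f$, $g$, $1+t^2$ are pairwise coprime, and
$$f^\dagger=(-t)^{-n}f,\qquad g^\dagger=t^{-n}g,\qquad \tilde f=(-t)^{-n}g,\qquad \tilde g=t^{-n}f. \tag{1}$$

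**Proposition 3.** *Let $f$ be good, let $d\in\{1,2\}$, and write $k'=d+1-k$. Suppose that $R\in\mathrm{Mat}_d(K(t))$ satisfies:*

- **(R1)** *$R=\rho I-P/g$, where the entries of $P$ are polynomials of degree less than $n$, and $P_{d1}$ is coprime to $g$;*
- **(R2)** *$R_{kl}^\dagger=-R_{l'k'}$ for all $k,l$;*
- **(R3)** *$\tilde RR$ has no pole at a root of $f$, and $\det R$ has at most simple poles at the roots of $g$.*

*Then there are $x,y\in\mathrm{SU}_n(q)$ with $x^2=y^3=1$ such that $z=xy$ has characteristic polynomial $f$. Moreover, $N=1+y+y^{-1}$ has rank at most $d$, and its image contains a cyclic vector for $z$.*

*Proof.* Let $A=K[t]/(f)$, and let $\theta\in A$ be the class of $t$. For $a\in A$, let $a(\lambda_j)$ be its value at $\lambda_j$, and put $\operatorname{Tr}a=\sum_ja(\lambda_j)$. By (1), $\dagger$ induces an involution $a\mapsto\bar a$ of $A$. It satisfies $\bar\theta=\theta^{-1}$ and $\operatorname{Tr}\bar a=\overline{\operatorname{Tr}a}$. Define
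$$C(a)=\sum_j\frac{a(\lambda_j)}{1+\lambda_jt}\in K(t).$$
The map $C$ is $K$-linear and injective. By dimension, it is a bijection from $A$ onto $\{h/g: h\in K[t],\ \deg h<n\}$. Directly from the definition,
$$C(a)+t\,C(\theta a)=\operatorname{Tr}a,\qquad C(a)^\dagger=\operatorname{Tr}\bar a-C(\bar a). \tag{2}$$
Since $g(\theta)$ and $1+\theta^2$ are units of $A$, we may evaluate $C(a)$ and $\rho$ at $t=\theta$.

*Step 1: the residues of $R$.* By (R1) there is $W\in\mathrm{Mat}_d(A)$ with $P_{kl}/g=C(W_{kl})$, and $w=W_{d1}$ is a unit. By (2), condition (R2) reads
$$3I_{kl}-\operatorname{Tr}\overline{W_{kl}}+C\big(\overline{W_{kl}}-W_{l'k'}\big)=0.$$
Every $C(a)$ vanishes at $t=\infty$. Hence $\operatorname{Tr}W_{kl}=3I_{kl}$ and $\overline{W_{kl}}=W_{l'k'}$. In particular $\bar w=w$.

If $d=2$, then $\det W(\lambda_j)$ is the coefficient of $(1+\lambda_jt)^{-2}$ in $\det R$, so $\det W=0$ by (R3). Put $u_l=W_{dl}/w$, so that $u_1=1$. For both values of $d$ we obtain
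$$W_{kl}=w\,u_l\,\overline{u_{k'}} .$$

At $t=\lambda_j$, the matrix $R$ is regular and $\tilde R$ has a simple pole with residue $-\lambda_jW(\lambda_j)$. So (R3) gives $W(\lambda_j)R(\lambda_j)=0$ for all $j$, that is, $WR(\theta)=0$. The last row of this equation, divided by $w$, is
$$\sum_kC(W_{kl})(\theta)\,u_k=\rho(\theta)\,u_l. \tag{3}$$

*Step 2: the operators.* The formula $(a,b)=\operatorname{Tr}(wa\bar b)$ defines a Hermitian form on the $n$-dimensional space $A$. It is nondegenerate because $f$ is separable and $w$ is a unit. Write $^*$ for the adjoint. Define $K$-linear maps on $A$ by
$$za=\theta a,\qquad Na=\sum_k(a,u_{k'})\,u_k,$$
$$xa=\theta\Big(\sum_kC(wa\overline{u_{k'}})(\theta)\,u_k-\frac a{1+\theta^2}\Big),\qquad y=xz.$$
Then $z$ is unitary, has characteristic polynomial $f$, and has $u_1$ as a cyclic vector. The map $N$ is self-adjoint, and $Nu_l=\sum_k(\operatorname{Tr}W_{kl})u_k=3u_l$. The first identity in (2) and equation (3) give, respectively,
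$$xz+z^{-1}x=N-1,\qquad xu_l=zu_l. \tag{4}$$

*Step 3: the relations.* The linear map $X\mapsto Xz+z^{-1}X$ on $\mathrm{End}_K(A)$ has eigenvalues $\lambda_j+\lambda_i^{-1}\neq0$. So $x$ is the only solution of the first equation in (4). Taking adjoints shows that $x^*$ is also a solution, so $x^*=x$.

Thus $y^*=z^{-1}x$, and (4) becomes
$$y+y^*=N-1,\qquad y^*u_l=u_l.$$
As $Nu_l=3u_l$, we also have $yu_l=u_l$. Therefore $yN=N=y^*N$, and taking adjoints gives $Ny=N$. So $y$ commutes with $N$, and hence with $y^*=N-1-y$.

Now $yy^*=x^2$ and $y^*y=z^{-1}x^2z$. Thus $x^2$ commutes with $z$. It also fixes the cyclic vector $u_1$, so $x^2=1$.

It follows that $x$ and $y$ are unitary, $xy=z$, and $N=1+y+y^{-1}$. The equation $(y-1)N=0$ now says that $y^3=1$. Since $\det z=1$, we have $\det x=\det y$. This scalar has square 1 and cube 1, so it equals 1.

*Step 4: the image of $N$.* If $N=0$, then uniqueness gives $x=-(z+z^{-1})^{-1}$, and $xu_1=zu_1$ gives $\theta^2=-2$. This is impossible as $n\ge3$. So $N\ne0$.

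If the $u_k$ span a line, that line is therefore the image of $N$. Otherwise $d=2$ and the functionals $(\,\cdot\,,u_1)$, $(\,\cdot\,,u_2)$ are independent, so the image is $Ku_1+Ku_2$. In both cases it contains $u_1$. ∎

Our good polynomials come from the following observation.

**Lemma 4.** *Let $\lambda$ be an element of the algebraic closure of $K$ with $\lambda^{q^\nu+1}=1$. The elements $\lambda^{q^{2j}}$, $0\le j<\nu$, are permuted by raising to the power $-q$, and their product is $\lambda^{(q^\nu+1)/(q+1)}$.*

*If $r$ divides the order of $\lambda$, then these elements are distinct, so $\lambda$ has degree $\nu$ over $K$. In this case no two of them, equal or not, have product $-1$.*

*Proof.* Modulo $q^\nu+1$ we have $(-q)^\nu\equiv1$. As $\nu$ is odd, the $q^{2j}$ are congruent, in some order, to the $(-q)^i$ with $0\le i<\nu$. The sum of the latter is $(q^\nu+1)/(q+1)$. This proves the first part.

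Modulo the odd prime $r$, the element $q^2$ has odd order $\nu$. Hence
$$\text{the $2\nu$ residues $\pm q^{2j}$ $(0\le j<\nu)$ are distinct modulo $r$.} \tag{5}$$
This proves the second part. ∎

## 3. Proof of Theorem 2 for odd $n$

Here $\nu=n$. Let $\lambda$ have order $(q^n+1)/(q+1)$, and let $f$ be its minimal polynomial over $K$. By Lemma 4, $f$ is good of degree $n$. Take $d=1$ and
$$R=\frac{t^2+\varepsilon t+1}{1+t^2}\cdot\frac fg,\qquad \varepsilon=(-1)^{(n+1)/2}.$$
By (1) we have $(f/g)^\dagger=-f/g$ and $\tilde f/\tilde g=-g/f$, which gives (R2) and (R3).

Modulo $s$ we have $f=t^n\tilde g\equiv t^ng$, so $(t^2+\varepsilon t+1)f\equiv\varepsilon t^{n+1}g\equiv g$. Hence
$$P=\frac{(2+t^2)g-(t^2+\varepsilon t+1)f}{1+t^2}$$
is a polynomial of degree less than $n$, and $R=\rho-P/g$. The roots of $g$ have degree $n\ge3$ over $K$ and are not roots of $f$, so $P$ is coprime to $g$. This gives (R1).

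Let $x,y,z,N$ be given by Proposition 3. Then $z$ has order $(q^n+1)/(q+1)$ and $N$ has rank one. Suppose that $\langle x,y\rangle$ lies in a maximal subgroup $M$. A power of $z$ has order $\Phi$, so Theorem A applies. The $J_3$ case is impossible, because for $(n,q)=(9,2)$ the element $z$ has order 57 modulo scalars.

So $M$ normalizes a field $L$ of odd prime degree $k\mid n$ over $K$. As $\mathrm{Gal}(L/K)$ has order $k$, both $x$ and $z^k$ centralize $L$. Since $r>k$, Lemma 4 shows that $\lambda^k$ has degree $n$ over $K$. Thus $K[z^k]=K[z]$, and $z$ centralizes $L$ too. Hence $N$ is $L$-linear, so its rank over $K$ is divisible by $k$. This is a contradiction. ∎

## 4. Proof of Theorem 2 for even $n$

Let $n=2m\ge8$, so that $\nu=n-1$. For $f=\prod_j(t-\lambda_j)$ put
$$\delta(f)=\sum_j(\lambda_j^{-1}-\lambda_j).$$

### 4.1. The matrix $R$

**Proposition 5.** *Let $f$ be good of even degree $n\ge 8$, with $\delta=\delta(f)\neq0$. If $q$ is odd, suppose that $f$ is coprime to $t^2+t+1$. Then some $R\in\mathrm{Mat}_2(K(t))$ satisfies* (R1)–(R3).

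*Proof.* The *degree* of a Laurent polynomial will mean its largest exponent. Put $G=t^{-m}g$. By (1), $G^\dagger=G$ and $\tilde G=(-1)^mt^{-m}f$. Define $\ell,e,F,b$ as follows.

| | $\ell$ | $e$ | $F$ | $b$ |
|---|---|---|---|---|
| $mq$ even | $m+1$ | $1$ | $(s^2-1)G\tilde G$ | $G/t$ |
| $mq$ odd | $m$ | $s-1$ | $-G\tilde G$ | $-G/t$ |

In both rows $\ell\ge5$, we have $(-1)^\ell=-1$ in $K$, and
$$F=\tilde F=F^\dagger=t^{2\ell}+\delta t^{2\ell-1}+(\text{lower terms}),\qquad \bar\delta=-\delta.$$
Since $b\tilde b=-G\tilde G$ and $t\equiv-1/t \pmod s$, we also have
$$eb\equiv G/t\pmod s,\qquad b^\dagger\equiv-b\pmod s,\qquad F\equiv b\tilde b\pmod{s^2}. \tag{6}$$

Let $h=t^\ell+\delta t^{\ell-1}+\cdots$ be the sum of the terms of positive degree in $t^{-\ell}F$. Put
$$a=h-t^{-\ell}+c_0+c_1(t^2+\delta t-t^{-2}),\qquad c_0,c_1\in K. \tag{7}$$
The last bracket is congruent to $\delta t$ modulo $s$, and $\delta\ne0$. So there is a unique choice of $c_0,c_1$ for which $a\equiv b\pmod s$. Make this choice. Then $a$ has the following three properties.

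**(i) $a^\dagger=-\tilde a$.** Consider the additive map $\sigma(\varphi)=-\tilde\varphi^\dagger$, that is, $\sigma(\varphi)(t)=-\bar\varphi(-t)$. It fixes $t^{-\ell}$ and $t^{-\ell}F$, and hence fixes $h$. So $\sigma(a)$ has the form (7), with constants $-\bar c_0,-\bar c_1$. Also $\sigma(a)\equiv\sigma(b)\equiv b\pmod s$ by (6). By uniqueness, $\sigma(a)=a$.

**(ii) $a\tilde a-F$ is divisible by $s^2$.** Write $a=b+s\varphi$. Then
$$a\tilde a=b\tilde b+s(\varphi\tilde b-\tilde\varphi b)-s^2\varphi\tilde\varphi,$$
and $\varphi\tilde b-\tilde\varphi b\equiv0\pmod s$. Now use (6).

**(iii) $a\tilde a-F$ has degree at most $\ell$.** We have $\tilde a=t^\ell-c_1t^2+(\text{terms of degree}\le0)$. So, up to terms of degree at most $\ell$, the product $a\tilde a$ equals
$$t^\ell(h+c_1t^2+c_1\delta t)-c_1t^2(t^\ell+\delta t^{\ell-1})=t^\ell h.$$
This is exactly the part of $F$ of degree greater than $\ell$.

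Choose $\iota\in K^\times$ with $\bar\iota=-\iota$, and set
$$c=\frac{a\tilde a-F}{\iota s},\qquad S=\begin{pmatrix}a&c\\ \iota s&\tilde a\end{pmatrix},\qquad R=\frac{e}{sG}\,S.$$
By (i) we have $c^\dagger=-c$, and (R2) follows.

Since $\tilde c=-c$ and $\tilde s=-s$, the matrix $\tilde S$ is the adjugate of $S$. Also $\det S=F$. Therefore
$$\tilde RR=-\frac{e\tilde eF}{s^2G\tilde G}\,I=(s^{-2}-1)I,\qquad \det R=\frac{e^2\,(F/G)}{s^2G}.$$
As $F/G$ is a Laurent polynomial, this gives (R3).

By (iii) and $\tilde c=-c$, only powers $t^i$ with $|i|<\ell$ occur in $c$. So only powers with $|i|\le\ell$ occur in $S$, and the coefficient of $t^\ell$ in $S$ is $I$. Thus $Q=t^{m+1}eS$ is a polynomial matrix with leading term $t^{n+2}I$, and $R=Q/\big((1+t^2)g\big)$.

By (ii), $S\equiv bI\pmod s$, so $Q\equiv gI\pmod s$ by (6). Hence
$$P=\frac{(2+t^2)gI-Q}{1+t^2}$$
is a polynomial matrix of degree less than $n$, and $R=\rho I-P/g$. Finally, $P_{21}=-\iota t^me$. This vanishes at a root $-1/\lambda_j$ of $g$ only if $mq$ is odd and $\lambda_j^2+\lambda_j+1=0$, which is excluded. So (R1) holds. ∎

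### 4.2. The polynomial $f$

Let $T$ be the group of $(q^\nu+1)$-th roots of unity in the algebraic closure of $K$. If $q=3$, replace $T$ by its subgroup of index 2. In both cases $\Phi$ divides $|T|$. For $\lambda\in T$ put
$$\mu=\lambda^{-(q^\nu+1)/(q+1)}\in K,\qquad f_\lambda=(t-\mu)\prod_{j=0}^{\nu-1}\big(t-\lambda^{q^{2j}}\big).$$

Suppose that $\lambda$ generates $T$. Then $\mu$ has order $q+1$ if $q\ne3$, and order 2 if $q=3$. So $\mu^2\ne-1$, and Lemma 4 shows that $f_\lambda$ is good. If $q$ is odd, then $\mu$ has even order, so $f_\lambda$ is coprime to $t^2+t+1$.

**Lemma 6.** *Some generator $\lambda$ of $T$ has $\delta(f_\lambda)\ne0$.*

*Proof.* Let $\eta\in T$ have order $r$, and take a coset of $\langle\eta\rangle$ containing a generator of $T$. At most one element of this coset fails to generate $T$. So we can write the coset as $\kappa\langle\eta\rangle$, where $\kappa\eta^i$ generates $T$ for $0<i<r$.

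The value of $\mu$ is constant on the coset, because $r$ divides $(q^\nu+1)/(q+1)$. Thus
$$\delta(f_{\kappa\eta^i})=\mu^{-1}-\mu+\sum_{j=0}^{\nu-1}\Big((\kappa\eta^i)^{-q^{2j}}-(\kappa\eta^i)^{q^{2j}}\Big).$$
The sum $\sum_{i=0}^{r-1}\eta^{ik}$ vanishes unless $r\mid k$. So (5) gives
$$\sum_{i=0}^{r-1}(\eta^i-\eta^{-i})\,\delta(f_{\kappa\eta^i})=r(\kappa+\kappa^{-1}).$$
The right side is nonzero. Indeed $r\ne p$, and $\kappa^2=-1$ would give $\mu^{-2}=\prod_j(\kappa^2)^{q^{2j}}=-1$. The term with $i=0$ on the left is zero, so $\delta(f_{\kappa\eta^i})\ne0$ for some $0<i<r$. ∎

### 4.3. Generation

Take $\lambda$ as in Lemma 6. Apply Propositions 5 and 3 to $f_\lambda$ to obtain $x,y,z,N$. Then $z$ has order $|T|$, which is a multiple of $\Phi$.

Suppose that $\langle x,y\rangle\ne\mathrm{SU}_n(q)$. By Theorem A, $x$ and $y$ have a common eigenvector $v$. Then $zv=\mu v$, since $\mu$ is the only root of $f_\lambda$ in $K$.

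Let $u=Nu'$ be a cyclic vector for $z$. It does not lie in the $z$-invariant hyperplane $v^\perp$, so $0\ne(u,v)=(u',Nv)$. Hence $Nv\ne0$. Writing $yv=\zeta v$, we get $\zeta^3=1$ and $1+\zeta+\zeta^2\ne0$. Therefore $\zeta=1$ and $p\ne3$.

It follows that $\mu v=xyv=xv=\pm v$. But $q\ne3$, so $\mu$ has order $q+1>2$. This contradiction completes the proof of Theorem 2, and hence of Theorem 1. ∎

## References

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

[BGK] H. Bart, I. Gohberg, M. A. Kaashoek, *Minimal Factorization of Matrix and Operator Functions*, Birkhäuser, 1979.

[GGT] E. Gencheva, Ts. Genchev, K. Tabakov, (2,3)-generation of the special linear groups of dimensions 9, 10 and 11, arXiv:1412.8631.

[GM] R. Guralnick, G. Malle, Products of conjugacy classes and fixed point spaces, *J. Amer. Math. Soc.* 25 (2012), 77–121; arXiv:1005.3756.

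[LS] M. W. Liebeck, A. Shalev, Classical groups, probabilistic methods, and the (2,3)-generation problem, *Ann. of Math.* 144 (1996), 77–125.

[P] M. A. Pellegrini, The (2,3)-generation of the classical simple groups of dimensions 6 and 7, *Bull. Aust. Math. Soc.* 93 (2016), 61–72.

[PPT] M. A. Pellegrini, M. Prandelli, M. C. Tamburini Bellani, The (2,3)-generation of the special unitary groups of dimension 6, *J. Algebra Appl.* 15 (2016); arXiv:1409.3411.

[PT1] M. A. Pellegrini, M. C. Tamburini Bellani, The simple classical groups of dimension less than 6 which are (2,3)-generated, *J. Algebra Appl.* 14 (2015), 1550148.

[PT2] M. A. Pellegrini, M. C. Tamburini Bellani, The (2,3)-generation of the finite unitary groups, *J. Algebra* 549 (2020), 319–345; arXiv:1807.09270.

[PTV] M. A. Pellegrini, M. C. Tamburini Bellani, M. A. Vsemirnov, Uniform (2,k)-generation of the 4-dimensional classical groups, *J. Algebra* 369 (2012), 322–350.

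[S] C. Simpson, Products of matrices, in *Differential Geometry, Global Analysis, and Topology*, CMS Conf. Proc. 12, 157–185.

[TW] M. C. Tamburini, J. S. Wilson, On the (2,3)-generation of some classical groups II, *J. Algebra* 176 (1995), 667–680.

[TWG] M. C. Tamburini, J. S. Wilson, N. Gavioli, On the (2,3)-generation of some classical groups I, *J. Algebra* 168 (1994), 353–370.

[V] M. Vsemirnov, More classical groups which are not (2,3)-generated, *Arch. Math.* 96 (2011), 123–129.

[Z] K. Zsigmondy, Zur Theorie der Potenzreste, *Monatsh. Math. Phys.* 3 (1892), 265–284.
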